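# Automorphism towers of fusion systems

Claude

*Autonomous unpublished manuscript*

## Introduction

Wielandt's 1939 paper on subnormal subgroups [Wi] contains two well-known theorems. One is the join theorem. The other solves the automorphism tower problem for finite groups: if $Z(G)=1$ then the sequence $G\trianglelefteq Aut(G)\trianglelefteq Aut(Aut(G))\trianglelefteq\cdots$ becomes constant. Subnormal subsystems of saturated fusion systems were studied by Aschbacher [Asch], and Henke [He4] has carried the join theorem over to that setting. Here we settle the tower problem for saturated fusion systems. We know of no earlier treatment of the question, nor of a place where it is posed in print. Wielandt's theorem does not answer it, since the systems involved may be exotic.

Fix a prime $p$. A subsystem $\mathcal E$ of a fusion system $\mathcal F$ on a finite $p$-group $S$ will be said to have *trivial centralizer* in $\mathcal F$ if there is no element $z\neq1$ of $S$ with $\mathcal E\subseteq C_{\mathcal F}(\langle z\rangle)$. For normal $\mathcal E$ this means that $C_S(\mathcal E)=1$ in the sense of [Asch].

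One first needs an object to play the role of $Aut(G)$. Every saturated fusion system $\mathcal E$ on $T$ is the fusion system of an essentially unique *regular locality* $\mathcal N$, as introduced by Chermak [Ch3]. Let $Out(\mathcal N)$ be the group of automorphisms of $\mathcal N$ which leave $T$ invariant, modulo those induced by $N_{\mathcal N}(T)$.

**Theorem A.** *Let $\mathcal E$ be a saturated fusion system with $Z(\mathcal E)=1$, and let $\mathcal N$ be a regular locality on $\mathcal E$. There is a saturated fusion system $\mathcal A(\mathcal E)$, unique up to isomorphism, with the following two properties.*

(a) *$\mathcal E$ is normal, with trivial centralizer, in $\mathcal A(\mathcal E)$.*

(b) *If $\mathcal E$ is normal, with trivial centralizer, in a saturated fusion system $\mathcal F$, then $\mathcal F$ is isomorphic to a subsystem of $\mathcal A(\mathcal E)$ by an isomorphism which maps $\mathcal E$ onto itself.*

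*Further, $\mathcal A(\mathcal E)=\mathcal E$ if and only if $Out(\mathcal N)=1$.*

Theorem A is preparatory. The construction behind it is a version for localities of one given by Oliver for linking systems [O, Theorem 9]; see also [BG] for extensions of partial groups. By (a), the center of $\mathcal A(\mathcal E)$ is again trivial. We may therefore define the *automorphism tower* of $\mathcal E$ by $\mathcal E_0=\mathcal E$ and $\mathcal E_{i+1}=\mathcal A(\mathcal E_i)$.

**Theorem B.** *Let $\mathcal E$ be a saturated fusion system with $Z(\mathcal E)=1$. Then there exists $k$ such that $\mathcal E_k=\mathcal E_{k+1}$. For each prime $p$, every integer $k\geq0$ occurs, for some $\mathcal E$, as the least such index.*

By [BLO, Theorem 8.1] and [He2], $Out(\mathcal N)$ is the group of homotopy classes of self-equivalences of the classifying space of $\mathcal E$. When $Z(\mathcal E)=1$, each component of the space of self-equivalences is weakly contractible. Thus the tower ends in a system whose classifying space has a weakly contractible space of self-equivalences.

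Theorem B rests on a bound for arbitrary subnormal subsystems with trivial centralizer. Let $(\mathcal M,\delta(E(\mathcal E)),R)$ be a regular locality on the layer $E(\mathcal E)$ of $\mathcal E$. Write $\lambda(\mathcal E)$ for the number of automorphisms of $\mathcal M$ which are trivial on $R$, counted modulo those induced by $Z(R)$. A theorem of Glauberman and Lynd (1.4 below) gives $\lambda(\mathcal E)=1$ if $p$ is odd.

**Theorem C.** *Let $\mathcal F$ be a saturated fusion system on $S$, and let $\mathcal E$ be a subnormal subsystem on a subgroup of order $p^n$, having trivial centralizer in $\mathcal F$. Then $E(\mathcal F)=E(\mathcal E)$, and*
$$|S|\leq\lambda(\mathcal E)\,p^{\,n(n+1)/2+30n}.$$
*The same bound holds if $\mathcal F$ is any term of the automorphism tower of $\mathcal E$. For every odd $p$ and every $n\geq 1$ there is an example with $|S|=p^{n(n+1)/2}$.*

The reduction to the layer and to a $p$-residual follows the pattern of the proofs of Wielandt's theorem given in [Sch], [Pe], and [Is, Chapter 9]. The closest earlier work on centralizers of subnormal subsystems is Henke's [He3]. Theorems A and B do not depend on the classification of the finite simple groups. Theorem C uses it once, in 3.5.

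Theorem C is asymptotically optimal for odd $p$, though no effort has been spent on the coefficient $30$. For $p=2$ it is less complete. Since there are only finitely many fusion systems on a given group, $\lambda(\mathcal E)$ is bounded in terms of $n$, but we offer no good estimate for it. Our largest examples at $p=2$ have $\log_2|S|=n^2/4+n/2+1$.

## Section 1: Regular localities

We use [AKO] for fusion systems and [Ch2] for partial groups. Maps are written on the right. A *partial group* is a set $\mathcal L$, with a set $\mathbf D$ of words in $\mathcal L$, a product $\Pi:\mathbf D\to\mathcal L$, and an inversion, subject to the following conditions.

- (P1) $\mathcal L\subseteq\mathbf D$, and $u\circ v\in\mathbf D$ implies $u,v\in\mathbf D$.
- (P2) $\Pi$ is the identity on words of length 1.
- (P3) If $u\circ v\circ w\in\mathbf D$ then $u\circ(\Pi(v))\circ w$ is in $\mathbf D$ and has the same product.
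- (P4) If $w\in\mathbf D$ then $w^{-1}\circ w\in\mathbf D$, with product $\mathbf 1$.

Write $x^g=\Pi(g^{-1},x,g)$ when this is defined. A *locality* $(\mathcal L,\Delta,S)$ consists of a finite partial group $\mathcal L$, a $p$-subgroup $S$, and a non-empty set $\Delta$ of subgroups of $S$, such that:

- (L1) $S$ is a maximal $p$-subgroup of $\mathcal L$.
- (L2) $\Delta$ is closed under overgroups in $S$, and under those $\mathcal L$-conjugates which lie in $S$.
- (L3) $(g_1,\dots,g_k)\in\mathbf D$ if and only if there exist $P_0,\dots,P_k\in\Delta$ with $(P_{i-1})^{g_i}=P_i$ for all $i$.

For a word $w$, let $S_w$ be the set of elements of $S$ which remain in $S$ under successive conjugation by the entries of $w$. Then $S_w$ is a subgroup of $S$. One has $w\in\mathbf D$ if and only if $S_w\in\Delta$, and in that case $S_w\leq S_{\Pi(w)}$. We say that $w\in\mathbf D$ *via* $P$ if $P\in\Delta$ and $P\leq S_w$.

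Let $\mathcal N\trianglelefteq\mathcal L$ be a partial normal subgroup. The *Splitting Lemma* [Ch2, 3.11 and 3.12] states that each $g\in\mathcal L$ is a product $xh$, with $x\in\mathcal N$, $h\in N_{\mathcal L}(S\cap\mathcal N)$, and $S_g=S_{(x,h)}$.

A finite group $H$ is *of characteristic $p$* if $C_H(O_p(H))\leq O_p(H)$. A locality with fusion system $\mathcal F=\mathcal F_S(\mathcal L)$ is *proper* if $\mathcal F$ is saturated, $\mathcal F^{cr}\subseteq\Delta$, and each of the groups $N_{\mathcal L}(P)$ for $P\in\Delta$ is of characteristic $p$. It is *regular* if, in addition, $\Delta$ is the set $\delta(\mathcal F)$ of all $P\leq S$ whose intersection with the Sylow subgroup of $F^*(\mathcal F)$ is subcentric in $\mathcal F$. Each saturated $\mathcal F$ has a regular locality, unique up to an isomorphism which is the identity on $S$ (see [He1], which builds on [Ch1] and [GL1]).

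We shall need four results from the literature.

**Theorem 1.1** (Chermak, Henke). *Let $(\mathcal L,\Delta,S)$ be a regular locality, let $\mathcal N\trianglelefteq\mathcal L$, and set $T=S\cap\mathcal N$.*

(a) *$\mathcal N$ is a regular locality on $\mathcal F_T(\mathcal N)$, with set of objects $\{P\leq T\mid PC_S(\mathcal N)\in\Delta\}$. Further, $C_{\mathcal L}(\mathcal N)\trianglelefteq\mathcal L$.*

(b) *Conjugation by elements of $N_{\mathcal L}(T)$ is defined on all of $\mathcal N$, and gives a homomorphism $N_{\mathcal L}(T)\to Aut(\mathcal N)$ with kernel $C_{\mathcal L}(\mathcal N)$.*

(c) *The product $E(\mathcal L)$ of the components of $\mathcal L$ is a partial normal subgroup, as is $F^*(\mathcal L)=E(\mathcal L)O_p(\mathcal L)$. For $P\leq S$ one has $P\in\Delta$ if and only if $P\cap F^*(\mathcal L)\in\Delta$.*

(d) *If $\mathcal K$ is a partial subnormal subgroup of $\mathcal L$, then each component of $\mathcal L$ is contained in $\mathcal K$ or in $C_{\mathcal L}(\mathcal K)$.*

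Points (a) through (c) originate in [Ch3, Theorems C and D, and 7.7]. Complete proofs of all four points are in [He1, Theorems 3, 4, and 10.16].

By (a), every partial subnormal subgroup $\mathcal K$ is a regular locality. In particular, if $S\cap\mathcal K=1$ then $\mathcal K$ is a $p'$-group of characteristic $p$, and so $\mathcal K=\mathbf 1$.

**Theorem 1.2** (Chermak and Henke [CH, Theorems A, E, F]). *Let $(\mathcal L,\Delta,S)$ be a proper locality on $\mathcal F$. There is a bijection $\Psi$ from the partial normal subgroups of $\mathcal L$ to the normal subsystems of $\mathcal F$. Here $\Psi(\mathcal N)$ is a system on $S\cap\mathcal N$, and is the smallest normal subsystem containing $\mathcal F_{S\cap\mathcal N}(\mathcal N)$. Moreover $C_S(\Psi(\mathcal N))\leq C_S(\mathcal N)$.*

*If $\mathcal L$ is regular, then $\mathcal K\mapsto\mathcal F_{S\cap\mathcal K}(\mathcal K)$ is a bijection from the partial subnormal subgroups of $\mathcal L$ to the subnormal subsystems of $\mathcal F$. It extends $\Psi$, and it sends $E(\mathcal L)$ to $E(\mathcal F)$.*

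The statement about centralizers combines [CH, Theorem E(c)] with [He1, Theorem 1(a)].

**Theorem 1.3** (Grazian and Henke [GH, Theorems A and B]). *Let $(\mathcal L,\Delta,S)$ be a locality, and let $\mathcal N\trianglelefteq\mathcal L$ be such that $P\cap\mathcal N\in\Delta$ for all $P\in\Delta$. Set $T=S\cap\mathcal N$ and $\Gamma=\{P\cap\mathcal N\mid P\in\Delta\}$. Suppose that $(\mathcal N,\Gamma,T)$ is proper, and that $N_{\mathcal L}(T)$ is of characteristic $p$. Then $\mathcal L$ is proper, and $\mathcal F_T(\mathcal N)\trianglelefteq\mathcal F_S(\mathcal L)$.*

**Theorem 1.4** (Glauberman and Lynd [GL2, Theorem 1.1]). *Let $(\mathcal L,\Delta,S)$ be a proper locality, and let $Aut_0(\mathcal L)$ be the group of automorphisms of $\mathcal L$ which are trivial on $S$. The quotient of $Aut_0(\mathcal L)$ by the group of automorphisms induced by $Z(S)$ is trivial if $p$ is odd, and is an elementary abelian $2$-group if $p=2$. In particular, $Aut_0(\mathcal L)$ is a $p$-group.*

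**Lemma 1.5.** *Let $(\mathcal L,\Delta,S)$ be a locality on $\mathcal F$.*

(a) *Let $\mathcal N\trianglelefteq\mathcal L$, set $U=S\cap\mathcal N$, and suppose that $P\cap U\in\Delta$ for all $P\in\Delta$. Then conjugation gives an action of the group $N_{\mathcal L}(U)$ on $\mathcal L$, by automorphisms. In particular this applies to $U=S$.*

(b) *If $\mathcal K$ is a partial subgroup of $\mathcal L$ and $z\in C_S(\mathcal K)$, then $\mathcal F_{S\cap\mathcal K}(\mathcal K)\subseteq C_{\mathcal F}(\langle z\rangle)$.*

*Proof.* Let $w=(x_1,\dots,x_k)\in\mathbf D$ and let $h\in N_{\mathcal L}(U)$. As $U$ is strongly closed, the word $(h^{-1},x_1,h,\dots,h^{-1},x_k,h)$ is in $\mathbf D$ via $(S_w\cap U)^h$. Point (a) now follows from (P3).

In (b), let $x\in\mathcal K$. As $x^z=x$, the element $z$ normalizes $S_x$. Then $(x^{-1},z,z^{-1},x,z)\in\mathbf D$ via $(S_x)^x$, and computing the product in two ways yields $z^x=z$. Thus each of the generating maps of $\mathcal F_{S\cap\mathcal K}(\mathcal K)$ extends to an $\mathcal F$-homomorphism which fixes $z$. $\square$

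## Section 2: $\mathcal A(\mathcal E)$

**2.1 (Basic setup).** $(\mathcal N,\Gamma,T)$ is a regular locality on $\mathcal E$, with product $\Pi:\mathbf D\to\mathcal N$, and $Z(\mathcal E)=1$. Set $B=N_{\mathcal N}(T)$. Let $G$ be the group of automorphisms of the partial group $\mathcal N$ which leave $T$ invariant, and write $x^g$ for the image of $x\in\mathcal N$ under $g\in G$.

**Lemma 2.2.** *Conjugation embeds $B$ in $G$ as a normal subgroup, and the conjugation action of $G$ on $B$ is the given one. Further, $\Gamma$ is $G$-invariant, and $G$ is of characteristic $p$.*

*Proof.* The group $B$ acts on $\mathcal N$ by 1.5(a). As $B$ is of characteristic $p$, with normal Sylow subgroup $T$, the kernel of this action lies in $Z(T)$. The kernel then lies in $Z(\mathcal E)$ by 1.5(b), and so it is trivial. The identity $g^{-1}c_bg=c_{b^g}$, for $g\in G$ and $b\in B$, completes the proof of the first assertion.

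Each $g\in G$ induces an automorphism of $\mathcal E$, and hence preserves $\delta(\mathcal E)=\Gamma$. Finally, $C_G(T)=Aut_0(\mathcal N)$ is a normal $p$-subgroup of $G$, by 1.4. As $T\leq O_p(G)$ we obtain $C_G(O_p(G))\leq C_G(T)\leq O_p(G)$. $\square$

We identify $B$ with its image in $G$, and fix a Sylow $p$-subgroup $S$ of $G$. Thus $S\cap B=T$.

For $b\in B$ and $x\in\mathcal N$ the products $bx$ and $xb$ are defined. One has $T_{bx}=T_{(b,x)}$ and $T_{xb}=T_{(x,b)}$, since $x$ may be recovered by multiplying by $b^{-1}$.

**Definition 2.3.** Let $\widehat{\mathcal L}$ be the quotient of the set $G\times\mathcal N$ by the relation $(gb,x)\sim(g,bx)$ for $b\in B$. Write $[g,x]$ for the class of $(g,x)$. For a word $w=([g_1,x_1],\dots,[g_k,x_k])$ set
$$g_w=g_1\cdots g_k\quad\text{and}\quad w^*=(x_1^{g_2\cdots g_k},\,x_2^{g_3\cdots g_k},\dots,x_k).$$
Let $\widehat{\mathbf D}$ be the set of all $w$ with $w^*\in\mathbf D$, and define
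$$\widehat\Pi(w)=[g_w,\Pi(w^*)],\qquad [g,x]^{-1}=[g^{-1},(x^{-1})^{g^{-1}}].$$

**Lemma 2.4.** *These definitions are independent of the choice of representatives, and $\widehat{\mathcal L}$ is a partial group.*

*Proof.* Suppose that the $i$-th representative $(g_i,bx_i)$ is replaced by $(g_ib,x_i)$. Set $h=g_{i+1}\cdots g_k$, $c=b^h$, and $z=(x_i)^h$. Then $g_w$ is replaced by $g_wc$. The word $w^*$ has the form $y\circ(cz)\circ r$, where $y=(y_1,\dots,y_{i-1})$, and it is replaced by $y^c\circ(z)\circ r$.

Consider the word
$$(c,c^{-1},y_1,c,\,c^{-1},y_2,c,\dots,c^{-1},y_{i-1},c,\,z)\circ r.$$
It contracts both to $y\circ(cz)\circ r$ and to $(c)\circ y^c\circ(z)\circ r$. Since $c$ normalizes $T$, all three words induce the same partial map on $T$. Thus the old $w^*$ is in $\mathbf D$ if and only if the new one is. In that case the old product is $c$ times the new one, and so $\widehat\Pi(w)$ is unchanged.

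For the inversion, we have $b^{-1}g^{-1}=g^{-1}(b^{-1})^{g^{-1}}$. The formula for $[gb,x]^{-1}$ therefore gives $[g^{-1},(x^{-1}b^{-1})^{g^{-1}}]$, which is the formula for $[g,bx]^{-1}$. The inversion is evidently involutory.

Now observe that
$$(u\circ v)^*=(u^*)^{g_v}\circ v^*\quad\text{and}\quad(w^{-1})^*=((w^*)^{-1})^{g_w^{-1}}.$$
As $G$ preserves $\mathbf D$ and commutes with $\Pi$, the first identity transfers (P1) and (P3) from $\mathcal N$ to $\widehat{\mathcal L}$. The two identities together give $(w^{-1}\circ w)^*=(w^*)^{-1}\circ w^*$, and hence (P4). Condition (P2) is clear. $\square$

Identify $g\in G$ with $[g,\mathbf 1]$, and $x\in\mathcal N$ with $[1,x]$. Then $G$ is a subgroup of $\widehat{\mathcal L}$, and $G\cap\mathcal N=B$. Conjugation of $\mathcal N$ by $G$ is the given action. Also $\mathcal N\trianglelefteq\widehat{\mathcal L}$, since $\mathcal N$ is the kernel of the homomorphism $[g,x]\mapsto gB$ onto $G/B$.

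**Lemma 2.5.** *Set $\Delta=\{P\leq S\mid P\cap T\in\Gamma\}$. Then $(\widehat{\mathcal L},\Delta,S)$ is a locality, and $N_{\widehat{\mathcal L}}(T)=G$.*

*Proof.* Let $f=[g,x]$ and let $t\in T$. Then $(f^{-1},t,f)^*=(x^{-1},t^g,x)$. Thus $t^f$ is defined if and only if $(t^g)^x$ is defined in $\mathcal N$, and the two are then equal. In particular:

(1) If $t^f\in S$ then $t^f\in S\cap\mathcal N=T$. Further, $f$ normalizes $T$ if and only if $x\in B$; that is, if and only if $f\in G$.

For a word $w$ in $\widehat{\mathcal L}$, let $T_w$ be the set of elements of $T$ which remain in $T$ under successive conjugation by the entries of $w$. The resulting map on $T_w$ is conjugation by $g_w$, followed by conjugation by the entries of $w^*$. Thus $T_w=(T_{w^*})^{g_w^{-1}}$. As $\Gamma$ is $G$-invariant, we obtain:

(2) $w\in\widehat{\mathbf D}$ if and only if $T_w\in\Gamma$.

If $w\in\widehat{\mathbf D}$ then $T_w$ and its successive conjugates are in $\Gamma$, and they form a sequence as in (L3). Conversely, given a sequence $P_0,\dots,P_k$ as in (L3), point (1) yields $P_0\cap T\leq T_w$. Then $w\in\widehat{\mathbf D}$ by (2). Thus (L3) holds.

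Plainly $\Delta$ is closed under overgroups in $S$. Let $P\in\Delta$, with $P^f$ defined and contained in $S$. Then $P\cap T\leq T_f$ by (1), and $(P\cap T)^f\in\Gamma$. For $s,s'\in P$, the word $(f^{-1},s,f,f^{-1},s',f)$ is in $\widehat{\mathbf D}$ by (2), since $P$ normalizes $P\cap T$. Hence $P^f$ is a subgroup of $S$. It contains $(P\cap T)^f$, so $P^f\in\Delta$, and (L2) holds.

Finally, let $S'$ be a $p$-subgroup of $\widehat{\mathcal L}$ containing $S$. Then $N_{S'}(S)$ normalizes $S\cap\mathcal N=T$, and so lies in $G$. As $S$ is a Sylow subgroup of $G$ we get $N_{S'}(S)=S$. Thus $S'=S$, and (L1) holds. $\square$

Define $\mathcal A(\mathcal E)$ to be $\mathcal F_S(\widehat{\mathcal L})$. Conjugation in $G$ shows that, up to an isomorphism which maps $\mathcal E$ onto itself, this system does not depend on the choice of $S$.

**Proposition 2.6.** *The locality $\widehat{\mathcal L}$ is proper. The system $\mathcal A(\mathcal E)$ is saturated, and $\mathcal E$ is normal in $\mathcal A(\mathcal E)$ with trivial centralizer. Further, $\mathcal A(\mathcal E)=\mathcal E$ if and only if $G=B$.*

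*Proof.* By 2.2 and 2.5, the hypothesis of 1.3 is satisfied. Thus $\widehat{\mathcal L}$ is proper, and $\mathcal E\trianglelefteq\mathcal A(\mathcal E)$. Then $\Psi(\mathcal N)=\mathcal E$ in 1.2, and so $C_S(\mathcal E)\leq C_S(\mathcal N)$. Here $C_S(\mathcal N)=1$ since $G$ is faithful on $\mathcal N$.

As $\Psi$ is a bijection, we have $\mathcal A(\mathcal E)=\mathcal E$ if and only if $\widehat{\mathcal L}=\mathcal N$. The latter condition says that $G=B$. $\square$

**Proposition 2.7.** *Let $\mathcal E$ be normal, with trivial centralizer, in a saturated fusion system $\mathcal F$ on $S_1$. Then $S$ may be chosen, and $S_1$ may be embedded in $S$ by a map which is the identity on $T$, so that $\mathcal F\subseteq\mathcal A(\mathcal E)$.*

*Proof.* Let $(\mathcal L,\Delta_1,S_1)$ be a regular locality on $\mathcal F$. By 1.2, 1.1(a), and the uniqueness of regular localities, we may assume that $\mathcal N\trianglelefteq\mathcal L$. We have $C_{S_1}(\mathcal N)=1$ by 1.5(b). Then 1.1(a) yields $C_{\mathcal L}(\mathcal N)=\mathbf 1$ and $\Gamma\subseteq\Delta_1$.

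Thus $M:=N_{\mathcal L}(T)$ is a group, and 1.1(b) embeds $M$ in $G$. Identify $M$ with its image, and choose $S$ to contain $S_1$.

By the Splitting Lemma, $\mathcal F$ is generated by conjugation maps by elements of $M$ and by elements of $\mathcal N$. Those of the first kind are in $\mathcal A(\mathcal E)$, as $M\leq G$.

Let $x\in\mathcal N$, and let $s\in S_1$ be such that $s^x\in S_1$ in $\mathcal L$. Then $s$ normalizes $T_x$, so the word $(s,s^{-1},x^{-1},s,x)$ is in the domains of both $\mathcal L$ and $\widehat{\mathcal L}$, via $(T_x)^x$. In both partial groups we therefore have $s^x=st$, where
$$t=\Pi((x^{-1})^s,x)\in\mathcal N.$$
Computing in $\mathcal L$ gives $t\in S_1\cap\mathcal N=T$. So the product $st$ is formed in the common subgroup $M$. Thus conjugation by $x$ in $\mathcal L$ is the restriction of conjugation by $x$ in $\widehat{\mathcal L}$, and the proof is complete. $\square$

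## Section 3: Groups of characteristic $p$

This section concerns finite groups only. We make free use of coprime action and of the basic properties of the generalized Fitting subgroup, as found in [KS].

Recall that if $H$ is of characteristic $p$ then so is every subnormal subgroup of $H$, and $H/O_p(H)$ acts faithfully on $O_p(H)/\Phi(O_p(H))$. We also need the following bound of Pálfy [Pa] and Wolf [Wo].

(PW) *A solvable group which acts faithfully and completely reducibly on a finite vector space $V$ has order at most $|V|^{9/4}$.*

**Lemma 3.1.** *If $A$ is subnormal in $H$ then $O^p(AO_p(H))=O^p(A)$. In particular, $O_p(H)$ normalizes $O^p(A)$.*

*Proof.* The group $A$ is subnormal in $AO_p(H)$, and has $p$-power index. So every factor in a subnormal chain from $A$ to $AO_p(H)$ is a $p$-group. $\square$

The next lemma is a relative form of a classical step in the tower theorem (cf. [Is, Chapter 9]).

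**Lemma 3.2.** *Let $A_0\trianglelefteq A_1\trianglelefteq\cdots\trianglelefteq A_m=H$ with $m\geq1$, and let $D\trianglelefteq H$. If $C_{D\cap A_{i+1}}(A_i)=1$ for all $i<m$, then $C_D(A_0)=1$.*

*Proof.* We may assume that $m\geq2$. Set $C=C_D(A_0)$. Induction on $m$, applied to the two chains obtained by omitting one end, gives $C\cap A_{m-1}=1$ and $C_D(A_1)=1$. Now $A_1$ normalizes $C$, and $A_1\leq A_{m-1}\trianglelefteq H$. Thus $[C,A_1]\leq C\cap A_{m-1}=1$, and so $C=1$. $\square$

**Lemma 3.3.** *Let $X$ be of characteristic $p$, with $|X|_p\leq p^n$.*

(a) *The automorphisms of $X$ which centralize $O_p(X)$ form a $p$-group.*

(b) *$|Aut(X)|_p\leq p^{n(n+1)/2}$.*

*Proof.* Set $Q=O_p(X)$. If $\alpha$ centralizes $Q$ then $[X,\alpha]\leq C_X(Q)=Z(Q)$. The map $x\mapsto x^{-1}x^\alpha$ is then a cocycle with values in $Z(Q)$, and this identifies the group in (a) with a subgroup of $Z^1(X,Z(Q))$. Thus (a) holds.

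Let $\Lambda$ be a Sylow $p$-subgroup of $Aut(X)$. Then $\Lambda$ normalizes some Sylow $p$-subgroup $U$ of $X$. Set $|U|=p^k$ and $|U/\Phi(U)|=p^d$. Then $|Aut(U)|$ divides $p^{d(k-d)}|GL_d(p)|$, and hence
$$|\Lambda/C_\Lambda(U)|\leq p^{k(k-1)/2}.$$
If $\alpha\in C_\Lambda(U)$ then its cocycle vanishes on $U$. Restriction to $U$ is injective on $H^1(X,Z(Q))$, so $\alpha$ is conjugation by an element of $Z(Q)$. Thus $|C_\Lambda(U)|\leq p^k$, and (b) follows. $\square$

**Lemma 3.4.** *Let $V$ be a finite vector space over $\mathbb F_p$, and let $C$ be a nilpotent $p'$-subgroup of $GL(V)$ of class at most $2$. Let $Y\leq GL(V)$ normalize $C$, with $\dim[V,Y]\leq n$. Then $|C:C_C(Y)|\leq p^{9n}$.*

*Proof.* Let $W$ be a homogeneous component of $V$ for $C$. We first show:

(1) If $c\in C$ acts non-trivially on $W$ then $\dim[W,c]\geq\frac12\dim W$.

A non-identity central element of $C/C_C(W)$ has no non-zero fixed points on $W$, since $W$ is homogeneous. This gives (1) if the image of $c$ is central. Otherwise, some commutator $[c,x]$ with $x\in C$ has non-trivial central image. Then $C_W(c)\cap C_W(c^x)=0$, and (1) again follows.

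The group $Y$ permutes the homogeneous components. For each orbit $\mathcal O$ let $V_{\mathcal O}$ be the sum of its members. Call $\mathcal O$ *active* if $|\mathcal O|>1$, or if $[C,Y]$ is non-trivial on $V_{\mathcal O}$. We claim:

(2) If $\mathcal O$ is active then $\dim V_{\mathcal O}\leq4\dim[V_{\mathcal O},Y]$.

Suppose that $|\mathcal O|>1$. Any one member of $\mathcal O$ maps onto $V_{\mathcal O}/[V_{\mathcal O},Y]$, and (2) follows. Suppose instead that $\mathcal O=\{W\}$. Choose $x\in C$ and $y\in Y$ so that $c=[x,y]$ is non-trivial on $W$. As $c=(y^{-1})^xy$ we have $\dim[W,c]\leq2\dim[W,Y]$, and (2) follows from (1).

Let $V_1$ be the sum of the spaces $V_{\mathcal O}$ over the active orbits. Then $\dim V_1\leq4n$ by (2), and so $|C:C_C(V_1)|\leq p^{9n}$ by (PW). The group $[C_C(V_1),Y]$ is trivial on $V_1$, and on $V_{\mathcal O}$ for each inactive orbit $\mathcal O$. Thus $C_C(V_1)\leq C_C(Y)$. $\square$

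The following lemma uses the inequality $|Out(K)|\leq\log_2|K|$ for non-abelian finite simple groups $K$. This inequality is a consequence of the classification [Ko].

**Lemma 3.5.** *Let $L$ be a central product of quasisimple groups, acting faithfully and completely reducibly on an $\mathbb F_p$-space of dimension at most $n$. Then $|Out(L)|_p\leq p^{3n}$.*

*Proof.* Let $K_1,\dots,K_r$ be the components of $L$. Let $m_i$ be the least dimension of an $\mathbb F_p$-module on which $K_i$ acts non-trivially.

Let $W$ be an irreducible summand of the given module, and set $F=End_L(W)$. As $L=K_iC_L(K_i)$, the space $W$ is homogeneous for $K_i$. The $F$-algebra generated by $K_i$ on $W$ is therefore simple. Its center commutes with $L$, so this algebra is $M_{d_i}(F)$ for some $d_i$. These algebras commute with one another, and hence $\prod d_i\leq\dim_FW$.

If $K_i$ is non-trivial on $W$ then $d_i\geq2$ and $m_i\leq d_i\,[F:\mathbb F_p]$. So the sum of the $m_i$ over all such $i$ is at most $\dim_{\mathbb F_p}W$. Summing over a decomposition into irreducible summands, we obtain $\sum m_i\leq n$. In particular $r\leq n$.

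We have $|K_i/Z(K_i)|\leq p^{m_i^2}$, and so
$$|Out(K_i/Z(K_i))|\leq m_i^2\log_2p\leq p^{2m_i}.$$
An automorphism of $L$ which normalizes each $K_i$, and which is inner on each $K_i/Z(K_i)$, is inner on $L$. Thus $|Out(L)|_p\leq(r!)_p\,p^{2n}\leq p^{3n}$. $\square$

**Proposition 3.6.** *Let $H$ be of characteristic $p$. Let $Y=O^p(Y)$ be a subnormal subgroup of $H$, let $R$ be a normal $p$-subgroup of $H$, and set $X=YR$. Assume that $|X|_p\leq p^n$, and that $C_H(X)$ is a $p$-group. Then:*

(a) *$|O_p(H)|\leq|C_H(X)|\,p^{n(n+1)/2}$.*

(b) *$|H|_p\leq|C_H(X)|\,p^{n(n+1)/2+29n}$.*

*Proof.* Set $P=O_p(H)$, $\overline H=H/P$, and $N=N_H(Y)$. By 3.1, $N$ is the full preimage of $N_{\overline H}(\overline Y)$. The group $X$ is subnormal in $H$, and hence is of characteristic $p$. Since $N$ normalizes $X$, 3.3(b) gives:

(1) $|N|_p\leq|C_H(X)|\,p^{n(n+1)/2}$.

As $P\leq N$, this proves (a).

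Set $U=O_p(X)/\Phi(O_p(X))$. A $p'$-element of $N$ which centralizes $U$ centralizes $O_p(X)$. It then centralizes $X$ by 3.3(a), and so it is trivial. Thus:

(2) $\dim U\leq n$, and $C_N(U)$ is a $p$-group.

Set $F=F(\overline H)$ and $L=E(\overline H)$. Then $F$ is a $p'$-group, since $O_p(\overline H)=1$. Let $\overline S$ be a Sylow $p$-subgroup of $\overline H$. We shall bound the action of $\overline S$ on $F$ and on $L$ separately.

For each prime $q$ let $C_q$ be a Thompson critical subgroup of $O_q(F)$ [Gor, 5.3.11]. Thus $C_q$ is characteristic in $O_q(F)$ and has class at most $2$, and every non-trivial $q'$-automorphism of $O_q(F)$ is non-trivial on $C_q/\Phi(C_q)$. Let $C$ be the product of the groups $C_q$.

The group $\overline H$ is faithful on $V=P/\Phi(P)$. As $P$ normalizes $Y$ we have $[P,Y]\leq P\cap Y$, and so $\dim[V,\overline Y]\leq n$. Then 3.4 yields $|C:C_C(\overline Y)|\leq p^{9n}$.

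By the Schur–Zassenhaus theorem, $C_C(\overline Y)$ is isomorphic to a $p'$-subgroup of $N$. This subgroup is faithful on $U$ by (2), so its order is at most $p^{9n/4}$ by (PW). Thus $|C|\leq p^{45n/4}$. Now apply (PW) to the action of $\overline S$ on each $C_q/\Phi(C_q)$, to obtain:

(3) $|\overline S:C_{\overline S}(F)|\leq|C|^{9/4}\leq p^{26n}$.

Next, let $\widetilde L$ be the preimage of $L$ in $H$. The layer of a finite group normalizes every subnormal subgroup, so $\widetilde L\leq N$. Let $U'$ be the direct sum of the composition factors of $U$ for $\widetilde L$.

By (2), the kernel of $\widetilde L$ on $U'$ is a normal $p$-subgroup of $\widetilde L$. This kernel contains $P$, and $P=O_p(\widetilde L)$, so the kernel is equal to $P$. Thus $L$ is faithful and completely reducible on $U'$, and 3.5 yields:

(4) $|Out(L)|_p\leq p^{3n}$.

An element of $\overline S$ which centralizes $F$, and which induces an inner automorphism on $L$, lies in $LC_{\overline H}(FL)\leq FL$. As $FL/L$ is a $p'$-group, such an element lies in $L$. Hence $|\overline S:\overline S\cap L|\leq p^{29n}$, by (3) and (4). We conclude that
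$$|H|_p\leq|\widetilde L|_p\,p^{29n}\leq|N|_p\,p^{29n},$$
and (b) follows from (1). $\square$

## Section 4: Partial subnormal subgroups with trivial centralizer

The following notation is fixed throughout this section.

**4.1 (Subnormal setup).** $(\mathcal L,\Delta,S)$ is a regular locality. Set
$$\mathcal M=E(\mathcal L),\qquad R=S\cap\mathcal M,\qquad T^*=S\cap F^*(\mathcal L),\qquad H=N_{\mathcal L}(T^*).$$
By 1.1(c), $T^*\in\Delta$. So $H$ is a group of characteristic $p$, with Sylow $p$-subgroup $S$, and $R\trianglelefteq H$. By 1.1(c) and 1.5(a), $H$ acts on $\mathcal L$ by automorphisms, and $\mathcal M$ is $H$-invariant. Set $D=C_H(\mathcal M)$. Thus $D\trianglelefteq H$.

The next lemma allows questions about centralizers in $\mathcal L$ to be decided in the finite group $H$.

**Lemma 4.2.** *Let $\mathcal K$ be a partial subnormal subgroup of $\mathcal L$ containing $\mathcal M$, and set $A=\mathcal K\cap H$. Then:*

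(a) *$A$ is subnormal in $H$, $S\cap\mathcal K$ is a Sylow $p$-subgroup of $A$, and $R\leq A$.*

(b) *$\mathcal K=\mathcal MA$, and $C_H(\mathcal K)=C_D(A)$.*

(c) *$E(\mathcal K)=\mathcal M$.*

*Proof.* Intersecting a subnormal chain for $\mathcal K$ with $H$ yields (a).

Let $g\in\mathcal K$. By the Splitting Lemma and 1.1(c), we have $g=(xq)h$ with $x\in\mathcal M$, $q\in O_p(\mathcal L)$, and $h\in H$. The word $(x,q,h)$ is in $\mathbf D$ via $S_x\cap T^*$. Thus $g=xa$, where $a=qh\in H$. Then $a=x^{-1}g\in\mathcal K$, and so $\mathcal K=\mathcal MA$. As $H$ acts by automorphisms, (b) follows.

Each component of $\mathcal K$ is subnormal in $\mathcal L$. Each component of $\mathcal L$ lies in $\mathcal K$, and so is subnormal in $\mathcal K$. This gives (c). $\square$

**Proposition 4.3.** *Let $\mathcal K$ be a partial subnormal subgroup of $\mathcal L$ with $C_S(\mathcal K)=1$. Set $T=S\cap\mathcal K$, $|T|=p^n$, and $\lambda=\lambda(\mathcal F_T(\mathcal K))$. Then $E(\mathcal K)=E(\mathcal L)$, and the following hold.*

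(a) *$|S|\leq p^{s(s+1)/2}$, where $p^s=\lambda p^{n(n+3)/2}$.*

(b) *$|S|\leq\lambda p^{n(n+1)/2+30n}$.*

*Proof.* Every component of $\mathcal L$ meets $S$ non-trivially, so no component centralizes $\mathcal K$. Then $\mathcal M\subseteq\mathcal K$ by 1.1(d), and 4.2 applies. In particular $E(\mathcal K)=\mathcal M$, and $\mathcal M$ is a regular locality on the layer of $\mathcal F_T(\mathcal K)$, by 1.2.

Set $A=\mathcal K\cap H$, $Y=O^p(A)$, and $Q=O_p(D)$. Thus $A=YT$.

The $p$-group $C_Q(Y)$ is normalized by $T$. If it is non-trivial, it contains an element $z\neq1$ centralized by $T$. Then $z\in C_D(A)=C_H(\mathcal K)$, contrary to $C_S(\mathcal K)=1$. Thus:

(1) $C_Q(Y)=1$.

Set $C=C_D(Y)$. By 3.1 we have $[Q,Y]\leq Y$, and so $[Q,Y,C]=1$. Also $[Y,C,Q]=1$. The Three Subgroups Lemma gives $[C,Q,Y]=1$, and then $[C,Q]=1$ by (1). As $D$ is of characteristic $p$ it follows that $C\leq Q$. A second appeal to (1) yields:

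(2) $C_D(Y)=1$.

Set $X=YR$. Then $X\leq A$, so $|X|_p\leq p^n$. By (2), $C_H(X)$ acts faithfully on $\mathcal M$. It centralizes $R$, and so it embeds in $Aut_0(\mathcal M)$. By 1.4, $C_H(X)$ is then a $p$-group, of order at most $\lambda|Z(R)|\leq\lambda p^n$.

Point (b) now follows from 3.6(b). By 3.6(a) we have $|O_p(H)|\leq p^s$. Then $H/O_p(H)$ embeds in $GL_s(p)$, and (a) follows. $\square$

Notice that the proof of (a) makes no use of 3.5.

**Lemma 4.4.** *Let $\mathcal K_0\trianglelefteq\mathcal K_1\trianglelefteq\cdots\trianglelefteq\mathcal K_m=\mathcal L$, with $m\geq1$. Suppose that $C_{S\cap\mathcal K_{i+1}}(\mathcal K_i)=1$ for all $i<m$. Then $C_S(\mathcal K_0)=1$.*

*Proof.* A component of $\mathcal L$ which lies in $\mathcal K_{i+1}$ cannot centralize $\mathcal K_i$, since it meets $S$ non-trivially. By 1.1(d) it therefore lies in $\mathcal K_i$. Descending induction gives $\mathcal M\subseteq\mathcal K_0$.

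Set $A_i=\mathcal K_i\cap H$ and $C_i=C_{D\cap A_{i+1}}(A_i)$. Then $C_i\trianglelefteq A_{i+1}$, so $C_i$ is subnormal in $H$. Thus $C_i$ is of characteristic $p$, and $O_p(C_i)\leq S\cap\mathcal K_{i+1}$. By 4.2(b), $C_i$ centralizes $\mathcal K_i$. Hence $O_p(C_i)=1$, and then $C_i=1$.

Now 3.2 yields $C_D(A_0)=1$. Thus $C_H(\mathcal K_0)=1$ by 4.2(b). $\square$

## Section 5: Examples

**Lemma 5.1.**

(a) *Let $X$ be a group of characteristic $p$ with $Z(X)=1$, and let $T$ be a Sylow $p$-subgroup of $X$. Then $\mathcal E=\mathcal F_T(X)$ has trivial center, and $\mathcal A(\mathcal E)$ is the $p$-fusion system of $Aut(X)$. Further, $\mathcal A(\mathcal E)=\mathcal E$ if and only if $Out(X)=1$.*

(b) *Let $V$ be a finite $\mathbb F_p$-space, and let $J\leq GL(V)$ with $O_p(J)=1$. Suppose that $J$ has a normal $p'$-subgroup with no non-zero fixed points on $V$. Then $X=V\rtimes J$ satisfies the hypothesis of (a), and $Aut(X)=V\rtimes N_{GL(V)}(J)$.*

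*Proof.* Take all subgroups of $T$ as objects. Then $X$ is a proper locality. Since $\mathcal E$ is constrained, every subgroup of $T$ is subcentric, and so this locality is regular. We have $Z(\mathcal E)\leq C_T(X)=1$ by 1.2.

In 2.3, every word is now in the domain of the product. By the Frattini argument, $[g,x]\mapsto gc_x$ is an isomorphism $\widehat{\mathcal L}\to Aut(X)$. With 2.6, this proves (a).

In (b), $V=O_p(X)$ is self-centralizing, $C_V(J)=0$, and $H^1(J,V)=0$. So each automorphism of $X$ may be adjusted by a unique element of $V$ so as to leave $J$ invariant. It is then determined by its restriction to $V$, which may be any element of $N_{GL(V)}(J)$. $\square$

**Example 5.2.** Let $p$ be odd, and take $V=\mathbb F_p^n$ and $J=\{\pm1\}$ in 5.1. Then $\mathcal E$ is a system on a group of order $p^n$. Here $\mathcal A(\mathcal E)$ is the fusion system of $AGL_n(p)$, on a group of order $p^{n(n+1)/2}$.

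For $p=2$ and $n=2m$, take $V=\mathbb F_4^m$ and $J=\mathbb F_4^\times$. Then $\mathcal A(\mathcal E)$ is the fusion system of $A\Gamma L_m(4)$, on a group of order $2^{n^2/4+n/2+1}$.

The normalizer tower in the next example is of the kind used by Hamkins and Thomas [HT].

**Example 5.3.** Fix $k\geq0$, and set $m=2^k$. Let $W_i$ be a Sylow $2$-subgroup of $Sym(2^i)$. Thus $W_i$ is transitive and self-normalizing, and $W_i\wr C_2=W_{i+1}$. For $0\leq j<k$ set
$$\Sigma_j=W_j\times W_j\times W_{j+1}\times\cdots\times W_{k-1}\leq Sym(m),$$
with orbits of lengths $2^j,2^j,2^{j+1},\dots,2^{k-1}$. Set $\Sigma_k=W_k$. An element which normalizes $\Sigma_j$ can move only the two shortest orbits. So $N_{Sym(m)}(\Sigma_j)=\Sigma_{j+1}$ for $j<k$, while $\Sigma_k$ is self-normalizing.

Regard $K=\Gamma L_2(p^2)$ as a subgroup of $GL_4(p)$, where it is the normalizer of $SL_2(p^2)$. Set $V=\mathbb F_p^{4m}$ and $J_j=K\wr\Sigma_j\leq GL(V)$.

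The last term of the derived series of $J_j$ is $SL_2(p^2)^m$. Its normalizer in $GL(V)$ is $K\wr Sym(m)$, and its centralizer is the $p'$-group $(\mathbb F_{p^2}^\times)^m$. It follows that $J_j$ satisfies the hypothesis of 5.1(b), and that
$$N_{GL(V)}(J_j)=K\wr N_{Sym(m)}(\Sigma_j).$$

Let $\mathcal E$ be the $p$-fusion system of $V\rtimes J_0$. By 5.1, $\mathcal E_j$ is the $p$-fusion system of $V\rtimes J_j$ for $j\leq k$, and $k$ is the least index with $\mathcal E_k=\mathcal E_{k+1}$.

**Remark.** Both hypotheses of Theorem C are needed. Let $S$ be a dihedral $2$-group of arbitrarily large order, and let $T\leq S$ be a four-group. Then $\mathcal F_T(T)$ is subnormal in $\mathcal F_S(S)$, and $C_S(T)=T$. On the other hand, for suitable odd $q$ the group $S$ is a Sylow $2$-subgroup of $PSL_2(q)$, and $\mathcal F_T(Alt(4))$ has trivial centralizer in $\mathcal F_S(PSL_2(q))$.

## Section 6: Theorems A, B, and C

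Points (a) and (b) of Theorem A, and its final assertion, are given by 2.6 and 2.7. Any two systems satisfying (a) and (b) embed in one another, and so they are isomorphic.

Let $\mathcal E$ and $\mathcal F$ be as in the first sentence of Theorem C, and let $\mathcal L$ be a regular locality on $\mathcal F$. By 1.2, $\mathcal E$ is the fusion system of a partial subnormal subgroup $\mathcal K$ of $\mathcal L$. We have $C_S(\mathcal K)=1$ by 1.5(b). Then 4.3(b) gives the stated bound. The equality $E(\mathcal K)=E(\mathcal L)$ in 4.3, together with 1.2, gives $E(\mathcal E)=E(\mathcal F)$. The examples are those of 5.2.

Now let $(\mathcal E_i)$ be the automorphism tower of $\mathcal E$, with $\mathcal E_i$ a system on $S_i$. Fix $m\geq1$, and let $\mathcal L$ be a regular locality on $\mathcal E_m$. Repeated application of 1.2 and 1.1(a) yields a chain
$$\mathcal K_0\trianglelefteq\mathcal K_1\trianglelefteq\cdots\trianglelefteq\mathcal K_m=\mathcal L,$$
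in which $\mathcal K_i$ is a regular locality on $\mathcal E_i$. By Theorem A(a) and 1.5(b), we have $C_{S_{i+1}}(\mathcal K_i)=1$ for all $i<m$. Then $C_{S_m}(\mathcal K_0)=1$ by 4.4. Thus 4.3 applies to $\mathcal K_0$, and 4.3(b) completes the proof of Theorem C.

Already 4.3(a) bounds $|S_m|$ independently of $m$. Hence the systems $\mathcal E_m$, for $m$ sufficiently large, form an increasing sequence of fusion systems on one and the same finite group. Such a sequence is eventually constant. Example 5.3 realizes each value of $k$, and Theorem B is proved.

## References

[AKO] M. Aschbacher, R. Kessar, and B. Oliver, *Fusion systems in algebra and topology*, London Math. Soc. Lecture Note Ser. 391, Cambridge Univ. Press, 2011.

[Asch] M. Aschbacher, *The generalized Fitting subsystem of a fusion system*, Mem. Amer. Math. Soc. 209 (2011), no. 986.

[BG] C. Broto and A. González, *An extension theory for partial groups*, preprint.

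[BLO] C. Broto, R. Levi, and B. Oliver, *The homotopy theory of fusion systems*, J. Amer. Math. Soc. 16 (2003), 779–856.

[Ch1] A. Chermak, *Fusion systems and localities*, Acta Math. 211 (2013), 47–139.

[Ch2] A. Chermak, *Finite localities I*, Forum Math. Sigma 10 (2022).

[Ch3] A. Chermak, *Finite localities III*, arXiv preprint (2016).

[CH] A. Chermak and E. Henke, *Fusion systems and localities – a dictionary*, Adv. Math. 410 (2022); arXiv:1706.05343.

[GH] V. Grazian and E. Henke, *Kernels of localities*, arXiv preprint (2021).

[GL1] G. Glauberman and J. Lynd, *Control of fixed points and existence and uniqueness of centric linking systems*, Invent. Math. 206 (2016), 441–484.

[GL2] G. Glauberman and J. Lynd, *Rigid automorphisms of linking systems*, Forum Math. Sigma 9 (2021); arXiv:1909.13370.

[Gor] D. Gorenstein, *Finite groups*, Harper and Row, 1968.

[He1] E. Henke, *Commuting partial normal subgroups and regular localities*, Mem. Amer. Math. Soc.; arXiv:2103.00955.

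[He2] E. Henke, *Extensions of homomorphisms between localities*, arXiv:2006.12626.

[He3] E. Henke, *Normalizers and centralizers of subnormal subsystems of fusion systems*, arXiv:2109.14038.

[He4] E. Henke, *On Wielandt's Join Theorem for fusion systems and localities*, arXiv:2204.12849.

[HT] J. D. Hamkins and S. Thomas, *Changing the heights of automorphism towers*, Ann. Pure Appl. Logic 102 (2000), 139–157.

[Is] I. M. Isaacs, *Finite group theory*, Grad. Stud. Math. 92, Amer. Math. Soc., 2008.

[Ko] S. Kohl, *A bound on the order of the outer automorphism group of a finite simple group of given order*, preprint (2003).

[KS] H. Kurzweil and B. Stellmacher, *The theory of finite groups*, Springer, 2004.

[O] B. Oliver, *Extensions of linking systems and fusion systems*, Trans. Amer. Math. Soc. 362 (2010), 5483–5500.

[Pa] P. P. Pálfy, *A polynomial bound for the orders of primitive solvable groups*, J. Algebra 77 (1982), 127–137.

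[Pe] M. R. Pettet, *A note on the automorphism tower theorem for finite groups*, Proc. Amer. Math. Soc. 89 (1983), 182–183.

[Sch] E. Schenkman, *On the tower theorem for finite groups*, Pacific J. Math. 5 (1955), 995–998.

[Wi] H. Wielandt, *Eine Verallgemeinerung der invarianten Untergruppen*, Math. Z. 45 (1939), 209–244.

[Wo] T. R. Wolf, *Solvable and nilpotent subgroups of $GL(n,q^m)$*, Canad. J. Math. 34 (1982), 1097–1111.
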